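\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vo}{\mathbf{v}_0}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The eigenvalue formula for Bakry-\'Emery curvature\\
via the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cushing, Kamtue, Liu and Peyerimhoff proved that the Bakry-\'Emery curvature
at a vertex of a weighted graph is the smallest eigenvalue of a rank one
perturbation of the curvature matrix. We give a short proof, for all weights
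and all dimensions, in which no entry of the matrix of $\Gamma_2$ is computed.
That computation is replaced by the fact that the Laplacian of a function is
nonnegative at a minimum. As an application, we obtain their description of
the curvature as a function of the dimension from the Cauchy-Schwarz
inequality.
\end{abstract}

\section{Introduction and statements of results}

On a Riemannian manifold, Bochner's formula splits $\Gamma_2(f)$ into two
parts: the Ricci tensor evaluated on the gradient of $f$, and the squared norm
of the Hessian. The second part is nonnegative, and at a given point it can be
made zero without changing the gradient. This is why the best constant $K$ in
Bakry and \'Emery's inequality $\Gamma_2\ge K\Gamma$ \cite{BE} is the smallest
eigenvalue of the Ricci tensor.

The same inequality makes sense on graphs \cite{Elw,Sch,LY,KKRT,CLP}, and there
too the best constant is an eigenvalue. This was shown by Cushing, Kamtue, Liu
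and Peyerimhoff \cite{CKLP} for weighted graphs and all dimensions, and
independently by Siconolfi \cite{Sic} for non-weighted graphs and dimension
$\infty$. The result has been extended to connection graphs \cite{HL}, and it
underlies work on curvature flow \cite{Flow} and on rigidity \cite{CLY,DLZ}.

The proofs known to us rest on an explicit expansion of $\Gamma_2$ over the
two-ball of a vertex. In \cite{CKLP} and \cite{HL}, the entries of its matrix
are computed in an appendix. One block turns out to be positive definite, and
the Schur complement criterion is then applied to a semidefinite program.
In \cite{Sic}, one starts from the expansion given in \cite{KKRT} and completes
a square at each vertex of the two-sphere.

In this note we show that the expansion is unnecessary. If the gradient of $h$
vanishes at $x$, then $\Gamma(h)$ has a minimum at $x$, and so
$2\Gamma_2(h)(x)=\Delta\Gamma(h)(x)\ge0$. With this observation, one product of
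a matrix and a vector gives a splitting of Bochner type, and the theorem
follows as it does on a manifold.

Let us fix the notation, which follows \cite{CKLP}. A weighted graph
$G=(V,w,\mu)$ has symmetric edge weights $w_{ab}\ge0$ with $w_{aa}=0$ and a
vertex measure $\mu_a>0$. The neighbours of $a$ are the vertices $b$ with
$w_{ab}>0$, and we assume that there are finitely many of them. We write
$S_r(a)$ and $B_r(a)$ for combinatorial spheres and balls. With
$p_{ab}:=w_{ab}/\mu_a$, define for $f,g:V\to\IR$
\begin{align}
\Delta f(a)&:=\sum_b p_{ab}\,(f(b)-f(a)),\nonumber\\
2\Gamma(f,g)(a)&:=\bigl(\Delta(fg)-f\Delta g-g\Delta f\bigr)(a)
=\sum_b p_{ab}\,(f(b)-f(a))(g(b)-g(a)),\label{eq:Gamma}\\
2\Gamma_2(f,g)&:=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f),
\nonumber
\end{align}
and put $\Gamma(f):=\Gamma(f,f)$ and $\Gamma_2(f):=\Gamma_2(f,f)$.

\begin{definition}[Bakry-\'Emery curvature]
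Let $N\in(0,\infty]$, with $1/\infty=0$. The curvature $\K_{G,x}(N)$ of a
vertex $x$ is the largest $K\in\IR$ for which
\begin{equation}\label{eq:CD}
\Gamma_2(f)(x)-\frac1N(\Delta f(x))^2-K\,\Gamma(f)(x)\ge0
\qquad\text{for all }f:V\to\IR.
\end{equation}
\end{definition}

Throughout, $x$ is a fixed vertex with neighbours $y_1,\dots,y_m$, where
$m\ge1$, and $S_i:=S_i(x)$. Each of $\Delta$ and $\Gamma$ involves only
differences along the edges at a vertex. Hence $\Gamma_2(f,g)(x)$ depends only
on the values of $f$ and $g$ on $B_2(x)$, and it does not change when a
constant is added to either function. On functions vanishing at $x$, this
bilinear form is therefore represented by a symmetric matrix
\[
M=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},
\]
where the block $M_{ij}$ is indexed by $S_i\times S_j$. (It is called
$\Gamma_2(x)_{\hat1}$ in \cite{CKLP}.) Let
$\vo:=(\sqrt{p_{xy_1}},\dots,\sqrt{p_{xy_m}})^\top$ and $D:=\diag(\vo)$, and set
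\[
Q:=M_{11}-M_{12}M_{22}^{-1}M_{21},\qquad
A_\infty:=2D^{-1}QD^{-1},\qquad
A_N:=A_\infty-\frac2N\vo\vo^\top .
\]
If $S_2$ is empty, the blocks involving it are absent and $Q=M_{11}$. The
symmetric matrix $A_\infty$ is the \emph{curvature matrix} at $x$. The theorem
we reprove is the following.

\begin{theorem}[{\cite[Theorem 1.2]{CKLP}}]\label{thm:main}
The block $M_{22}$ is positive definite, so that $A_N$ is well defined, and
for every $N\in(0,\infty]$,
\[
\K_{G,x}(N)=\lambda_{\min}(A_N).
\]
\end{theorem}

Section~\ref{sec:proof} contains the whole proof, which uses no cited result.
Several of its ideas have appeared before. Normalising by $f(x)=0$ is due to
Schmuckenschl\"ager \cite{Sch}. Minimising $\Gamma_2$ over functions with a
given gradient is how Sturm \cite{Stu} defines the Ricci tensor of a diffusion
operator. On graphs, the minimising functions, called $\ell_v$ below, occur in
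\cite{Sic,Flow,HL}, and their construction is the usual block elimination.
Siconolfi also notes that $\Gamma_2(h)(x)\ge0$ when $\Gamma(h)(x)=0$, as a
consequence of the expansion. Our simplification is to obtain this inequality
and its equality case directly from the minimum principle, and to see that no
other information about the coefficients of $\Gamma_2$ is needed.

Next we turn to the dependence on $N$. Put $K_1:=\lambda_{\min}(A_\infty)$ and
\[
\nu(K):=2\,\vo^\top(A_\infty-K\,\Id)^{-1}\vo\qquad\text{for }K<K_1.
\]
The following statement contains \cite[Theorem 1.3]{CKLP}. It is proved in
Section~\ref{sec:shape}.

\begin{theorem}\label{thm:shape}
The function $\nu$ is an increasing bijection from $(-\infty,K_1)$ onto an
interval $(0,N_1)$ with $N_1\in(0,\infty]$, and
\begin{equation}\label{eq:inverse}
\K_{G,x}(N)=\begin{cases}\nu^{-1}(N)&\text{if }N<N_1,\\
K_1&\text{if }N\ge N_1.\end{cases}
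\end{equation}
In particular, $\K_{G,x}$ is continuous on $(0,\infty]$ and tends to $-\infty$
as $N\to0$. It is analytic, strictly increasing and strictly concave up to
$N_1$, and constant from $N_1$ on.
\end{theorem}

The equation $\nu(K)=N$ is the classical secular equation of a rank one
perturbation \cite{Gol}. Its case $K=0$ is \cite[Proposition 1.4]{CKLP}.

Finally, applications often require the entries of $A_\infty$.
Appendix~\ref{sec:entries} derives them in a few lines. Neither proof depends
on it.

\section{Curvature as an eigenvalue}\label{sec:proof}

Define the gradient of $f$ at $x$ by
$\nabla f:=\bigl(\sqrt{p_{xy_i}}\,(f(y_i)-f(x))\bigr)_{i=1}^m\in\IR^m$. Then
\begin{equation}\label{eq:grad}
2\Gamma(f,g)(x)=(\nabla f)^\top\nabla g,\qquad \Delta f(x)=\vo^\top\nabla f .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\nabla h=0$. By \eqref{eq:grad}, both $\Gamma(h)$ and
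$\Gamma(h,\Delta h)$ vanish at $x$, so
\begin{equation}\label{eq:min}
2\Gamma_2(h)(x)=\Delta\Gamma(h)(x)=\sum_{y\in S_1}p_{xy}\,\Gamma(h)(y)\ge0 .
\end{equation}
By \eqref{eq:Gamma}, equality forces $h$ to be constant on $B_1(y)$ for every
$y\in S_1$, and hence on $B_2(x)$. Taking $h$ supported in $S_2$, we see that
$M_{22}$ is positive definite.

For $v\in\IR^m$, let $\ell_v$ be the function equal to $u:=D^{-1}v$ on $S_1$,
to $-M_{22}^{-1}M_{21}u$ on $S_2$, and to zero elsewhere. Then
$\nabla\ell_v=v$, and
\[
\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}
\begin{pmatrix}u\\-M_{22}^{-1}M_{21}u\end{pmatrix}
=\begin{pmatrix}Qu\\0\end{pmatrix}.
\]
For any $g$, the function $g-g(x)$ equals $D^{-1}\nabla g$ on $S_1$. Pairing it
with the last display gives
\begin{equation}\label{eq:linear}
2\Gamma_2(g,\ell_v)(x)=(\nabla g)^\top A_\infty v .
\end{equation}

Now write an arbitrary $f$ as $\ell_v+h$ with $v=\nabla f$, so that
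$\nabla h=0$. By \eqref{eq:linear}, we have
$2\Gamma_2(\ell_v)(x)=v^\top A_\infty v$ and $\Gamma_2(h,\ell_v)(x)=0$. In view
of \eqref{eq:grad}, twice the left hand side of \eqref{eq:CD} is therefore
\[
v^\top(A_N-K\,\Id)\,v+2\Gamma_2(h)(x).
\]
If $K\le\lambda_{\min}(A_N)$, this is nonnegative by \eqref{eq:min}. If
$K>\lambda_{\min}(A_N)$, it is negative for $f=\ell_v$, where $v$ is an
eigenvector for $\lambda_{\min}(A_N)$.
\end{proof}

\begin{remark}
The proof gives the identity
\[
2\Gamma_2(f)(x)=(\nabla f)^\top A_\infty\nabla f
+\sum_{y\in S_1}p_{xy}\,\Gamma(f-\ell_{\nabla f})(y).
\]
It has the shape of Bochner's formula. The functions $\ell_v$ correspond to
linear functions in normal coordinates, and the sum corresponds to the Hessian
term.
\end{remark}

\section{Shape of the curvature function $\K_{G,x}$}\label{sec:shape}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Let $e_1,\dots,e_m$ be an orthonormal eigenbasis of $A_\infty$, with
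eigenvalues $\lambda_j\ge K_1$. Then
\[
\nu(K)=\sum_{j=1}^m\frac{2(e_j^\top\vo)^2}{\lambda_j-K}.
\]
Since $\vo\ne0$, the functions $\nu,\nu',\nu''$ are positive on
$(-\infty,K_1)$, and $\nu(K)\to0$ as $K\to-\infty$. Thus $\nu$ is an increasing
bijection onto $(0,N_1)$, where $N_1:=\lim_{K\uparrow K_1}\nu(K)$. Its inverse
is analytic, strictly increasing and strictly concave.

For $K<K_1$, the matrix $B:=A_\infty-K\,\Id$ is positive definite. The
Cauchy-Schwarz inequality for $B$ gives
$2(\vo^\top v)^2\le\nu(K)\,v^\top Bv$, with equality for $v=B^{-1}\vo$. Since
$v^\top(A_N-K\,\Id)v=v^\top Bv-\frac2N(\vo^\top v)^2$, Theorem~\ref{thm:main}
yields
\[
\K_{G,x}(N)\ge K\iff N\ge\nu(K).
\]
Together with $\K_{G,x}(N)=\lambda_{\min}(A_N)\le K_1$, this proves
\eqref{eq:inverse}, and with it the continuity and the limit at $0$.

Analyticity also holds at the endpoint $N_1$, in the following sense. If
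$N_1<\infty$, the rational function $\nu$ is regular at $K_1$ with
$\nu'(K_1)>0$, so $\nu^{-1}$ continues analytically past $N_1$. If
$N_1=\infty$, then $1/\nu$ has a simple zero at $K_1$, so $\K_{G,x}$ is an
analytic function of $1/N$ at $1/N=0$.
\end{proof}

\appendix
\section{Explicit entries of the curvature matrix}\label{sec:entries}

Let $L$ be the matrix of $\Delta$, that is, $L_{ab}=p_{ab}$ for $a\ne b$ and
$L_{aa}=-\sum_b p_{ab}$. Inserting the definition of $\Gamma$ into that of
$\Gamma_2$ gives
\[
4\Gamma_2(f)=\Delta^2(f^2)-4\Delta(f\Delta f)+2(\Delta f)^2+2f\Delta^2f .
\]
We evaluate this at $x$ for $f$ supported in $S_1\cup S_2$. The last term
vanishes, and the other three show that
\[
4M_{ab}=\delta_{ab}(L^2)_{xa}-2p_{xa}L_{ab}-2p_{xb}L_{ba}+2p_{xa}p_{xb}
\qquad\text{for }a,b\in S_1\cup S_2 .
\]
For $z\in S_2$ we have $p_{xz}=0$ and
$(L^2)_{xz}=\sum_{y\in S_1}p_{xy}p_{yz}$. So $4M_{22}$ is diagonal with entries
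$(L^2)_{xz}$, and $4M_{yz}=-2p_{xy}p_{yz}$ for $y\in S_1$. It follows that, for
$y,y'\in S_1$,
\[
Q_{yy'}=\frac{\delta_{yy'}}{4}(L^2)_{xy}
+\frac12\bigl(p_{xy}p_{xy'}-p_{xy}L_{yy'}-p_{xy'}L_{y'y}\bigr)
-\sum_{z\in S_2}\frac{p_{xy}p_{yz}\,p_{xy'}p_{y'z}}{(L^2)_{xz}},
\]
and $(A_\infty)_{yy'}=2Q_{yy'}/\sqrt{p_{xy}p_{xy'}}$. Since
$(L^2)_{xy}=p_{xy}(L_{xx}+L_{yy})+\sum_{y'\in S_1}p_{xy'}p_{y'y}$, these are
the entries listed in \cite[Appendix A]{CKLP}.

\end{document}
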